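\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\aFS}{\alpha_{\mathrm{FS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}

\title[Sharp stability for the general-$p$ CKN inequality]{Sharp stability and the onset of symmetry breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan, Li, and Zhang recently proved that the optimizers of the $L^p$
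Caffarelli--Kohn--Nirenberg inequality are radial exactly when
$\alpha\le\aFS$, the Felli--Schneider condition. We strengthen both halves
of their theorem to estimates of optimal order. Put $\eps=1-\alpha^2/\aFS^2$.
For $\eps\ge0$, the deficit $\delta$ and the relative gradient distance $D$
to the radial optimizers satisfy
\[
 \delta\ge c\min\{D^p,\ \eps D^2+D^4\},
\]
with $c$ independent of $\alpha$, and this is optimal for every $\eps$ and
at every small distance. In particular, the sharp stability exponent is
$\max\{2,p\}$ above the Felli--Schneider curve and $\max\{4,p\}$ on it.
For small $\eps<0$, the sharp constant exceeds the radial one by a relative
amount comparable to $\eps^2$.

Stability in the whole symmetry region was previously known only for $p=2$.
The proof rests on a new form of the two-power-weight isoperimetric
inequality, in which the deficit controls the fourth power of the tilt of the
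normal, even at the threshold.
\end{abstract}

\maketitle

\section{Introduction and main results}

A symmetry theorem identifies the minimizers of a variational problem, but
gives no rate at which almost minimizers approach them. The question of
rates is most delicate near a symmetry-breaking threshold. There the second
variation acquires a kernel that does not come from an invariance, and terms
of higher order govern both the stability of the symmetric minimizer and the
energy gained by leaving it.

We study this question for the Caffarelli--Kohn--Nirenberg (CKN) inequality
\cite{CKN84}
\begin{equation}\label{eq:ckn}
 \left(\int_{\R^d}|x|^{-bq}|v|^q\,dx\right)^{1/q}\le C_{a,b}\|v\|,
 \qquad
 \|v\|:=\left(\int_{\R^d}|x|^{-ap}|\nabla v|^p\,dx\right)^{1/p}.
\end{equation}
Here $v$ lies in the completion $\mathcal D_a^{1,p}$ of $C_c^\infty(\R^d)$
under $\|\cdot\|$, the constant $C_{a,b}$ is sharp, and
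\begin{equation}\label{eq:range}
 d\ge2,\quad p>1,\quad a<\frac dp-1,\quad a<b<a+1,\quad
 \frac1q=\frac1p-\frac{1+a-b}{d}>0.
\end{equation}
We do not assume $p<d$. Set $p'=p/(p-1)$, $\bar p=\max\{2,p\}$, and
\begin{equation}\label{eq:parameters}
 n=\frac d{1+a-b},\qquad \alpha=\frac{d-p-ap}{n-p},\qquad
 \aFS=\sqrt{\frac{d-1}{n-1}},\qquad \eps=1-\frac{\alpha^2}{\aFS^2}.
\end{equation}
Then $q=np/(n-p)$, and \eqref{eq:range} amounts to $n>\max\{d,p\}$ and
$\alpha>0$. The Felli--Schneider curve is $\eps=0$. By Bliss's inequality
\cite{Bli30}, the best constant $C_{a,b}^\star$ for radial functions is
attained on
\[
 \mathcal M:=\{A\,v_\star(\lambda\,\cdot):A\in\R,\ \lambda>0\},\qquad
 v_\star(x)=\bigl(1+|x|^{\alpha p'}\bigr)^{-(n-p)/p}.
\]
The \emph{deficit} and the \emph{relative distance} of $v\ne0$ are
\[
 \delta(v):=\frac{(C_{a,b}^\star)^p\,\|v\|^p}
 {\bigl(\int_{\R^d}|x|^{-bq}|v|^q\,dx\bigr)^{p/q}}-1,
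 \qquad
 D(v):=\inf_{W\in\mathcal M}\frac{\|v-W\|}{\|v\|}\in[0,1].
\]

\subsection{Background}

For $p=2$, symmetry breaking for $\eps<0$ is due to Felli and Schneider
\cite{FS03}, and symmetry for $\eps\ge0$ to Dolbeault, Esteban, and Loss
\cite{DEL16}. For $1<p<d$, Caldiroli and Musina \cite{CM13} obtained symmetry
breaking for $\eps<0$. After partial results in \cite{ABCMP17,CC22} and the
planar case in \cite{M23}, Fan, Li, and Zhang \cite[Theorem~1.1]{FLZ26}
completed the picture. In our notation, their theorem says the following
for $1<p<d$. If $\eps\ge0$, then $\delta\ge0$, and a nonnegative $v$ with
$\delta(v)=0$ has $D(v)=0$. If $\eps<0$, then $C_{a,b}>C_{a,b}^\star$.

Lower bounds for the deficit by a gradient distance begin with Bianchi and
Egnell \cite{BE91}, for the $L^2$ Sobolev inequality. Figalli and Zhang
\cite{FZ22} found the sharp exponent $\bar p$ for the $L^p$ Sobolev
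inequality. For \eqref{eq:ckn} with $p=2$, Wei and Wu \cite{WW22,WW24} proved
$\delta\ge c_{a,b}D^2$ when $\eps>0$, and Frank and Peteranderl \cite{FP24}
proved $\delta\ge cD^4$ when $\eps=0$. Li and Wei \cite{LW26} recently
determined how these constants depend on $d$; their quadratic estimate is
for fixed weights and is not claimed to be uniform near the curve.

For $p\ne2$, the estimate $\delta\ge c_{a,b}D^{\bar p}$ is known for radial
functions \cite{DT22} and for $a\ge0$, by work of Deng and Tian
\cite{DT23,DT24} and of Zhou and Zou \cite{ZZ24}. The Felli--Schneider curve
lies in $\{a<0\}$, and there we know of no stability estimate for general
functions when $p\ne2$.

\subsection{Main results}

The first theorem determines the modulus of stability, up to constant
factors, in the entire symmetry region. No sign condition is imposed on $v$.

\begin{theorem}[Sharp stability up to the threshold]\label{thm:main}
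Assume \eqref{eq:range} and $\alpha\le\aFS$. There are $c,C,t_0>0$, depending
only on $d,n,p$, with the following properties.
\begin{enumerate}[(i)]
\item Every $0\ne v\in\mathcal D_a^{1,p}$ satisfies
\begin{equation}\label{eq:main}
 \delta(v)\ge c\min\bigl\{D(v)^p,\ \eps D(v)^2+D(v)^4\bigr\}.
\end{equation}
\item For every $t\in(0,t_0]$ there is $0\ne v\in\mathcal D_a^{1,p}$ with
\[
 D(v)\ge t,\qquad \delta(v)\le C\min\{t^p,\ \eps t^2+t^4\}.
\]
\end{enumerate}
\end{theorem}

This gives all admissible exponents, and the rate at which the corresponding
best constants degenerate at the curve.

\begin{corollary}\label{cor:exponents}
In the setting of Theorem~\ref{thm:main}, let
$\kappa_s:=\inf_{v\notin\mathcal M}\delta(v)/D(v)^s$ for $s>0$. Then
$\kappa_s=0$ for $s<\bar p$. For $s\ge\bar p$,
\[
 c\,\eps^{(4-s)_+/2}\le\kappa_s\le C_s\,\eps^{(4-s)_+/2},
\]
where $0^0=1$ and the constants do not depend on $\alpha$. Thus the sharp
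exponent is $\max\{2,p\}$ for $\alpha<\aFS$ and $\max\{4,p\}$ for
$\alpha=\aFS$.
\end{corollary}

In particular, for $p\ge4$ neither the sharp exponent nor the order of the
constant changes at the threshold. The second theorem measures symmetry
breaking on the other side of the curve. For $p=2$, an expansion of the
bifurcating branch was carried out in \cite{DE14}; the bounds below concern
the global constant.

\begin{theorem}[Order of symmetry breaking]\label{thm:breaking}
Assume \eqref{eq:range} and $\alpha>\aFS$. Then $C_{a,b}>C_{a,b}^\star$.
Moreover, with $c,C>0$ depending only on $d,n,p$,
\[
 c\,\eps^2\le\frac{C_{a,b}}{C_{a,b}^\star}-1\le C\eps^2
 \qquad\text{for }\aFS<\alpha\le2\aFS.
\]
\end{theorem}

Both theorems come from an estimate for sets. Write $z=r\theta$ for points of
$\Omega:=\R^d\setminus\{0\}$, let $\sigma$ be the uniform probability measure
on $\Sph$, and put $d\mu=r^{n-1}\,dr\,d\sigma$. We split vectors into radial
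and tangential parts, $X=(X_r,X_T)$, and write $\partial_r=(1,0)$. If $E$ has
locally finite perimeter in $\Omega$, with Euclidean outer normal $N$, define
a measure $P=P_\alpha(E;\cdot)$ and a unit vector field $\nu$ by
\begin{equation}\label{eq:perimeter}
 \nu\,dP=|\Sph|^{-1}r^{n-d}\,(N_r,\alpha^{-1}N_T)\,d\mathcal H^{d-1}
 \qquad\text{on }\partial^*E\cap\Omega.
\end{equation}
Let $P_\alpha(E):=P_\alpha(E;\Omega)$. The centered ball $B_R$ has
$\mu(B_R)=R^n/n$ and $P_\alpha(B_R)=R^{n-1}$. After the substitution
$r=|x|^\alpha$, the volume and the perimeter have densities proportional to
$|x|^{\alpha n-d}$ and $|x|^{\alpha(n-1)-d+1}$.

We use the following result as an input. It is \cite[Theorem~1.2]{FLZ26} for
$d\ge3$ and McGillivray's \cite[Theorem~1.1]{M23} for $d=2$; see
\cite[Section~5.4]{FLZ26} for the translation of the planar parameters.

\begin{theoremA}
Let $n>d\ge2$ and $0<\alpha\le\aFS$. If $\mu(E)=\mu(B_R)$ with $R>0$, then
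$P_\alpha(E)\ge R^{n-1}$, and equality forces $\mu(E\triangle B_R)=0$.
\end{theoremA}

\begin{theorem}\label{thm:isop}
Let $n>d\ge2$ and $0<\alpha\le\aFS$. Suppose $P_\alpha(E)<\infty$ and
$\mu(E)=\mu(B_R)$, and put $\mathfrak a=\mu(E\triangle B_R)/\mu(B_R)$. Then,
with $c=c(d,n)>0$,
\[
 P_\alpha(E)-P_\alpha(B_R)\ge
 c\int\bigl(\eps|\nu-\partial_r|^2+|\nu-\partial_r|^4\bigr)\,dP
 +cR^{n-1}\bigl(\eps\mathfrak a^2+\mathfrak a^4\bigr).
\]
\end{theorem}

Translated balls show that the powers are optimal
(Remark~\ref{rem:balls}). Quadratic stability estimates for other classes of
weights can be found in \cite{CGPRS20,FL22}.

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:breaking} contain
\cite[Theorem~1.1]{FLZ26}, but they rely on Theorem~A and are not an
independent proof of it. The stability constants are not explicit, because
compactness is used once, in Lemma~\ref{lem:truncation}.
\end{remark}

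\subsection{Outline of the proof}

The test functions that give sharpness near the curve are computed in
Section~\ref{sec:cone}. The lower bound \eqref{eq:main} takes three steps, and
uses no spectral analysis of the linearized $p$-Laplacian.

\begin{enumerate}[(1)]
\item \emph{Sets of small deficit (Section~\ref{sec:sets}).}
After a truncation of the kind used in \cite{FMP08}, we integrate a set along
rays and test its perimeter with a unit vector field built from the resulting
function on $\Sph$. We expand as in Fuglede's work \cite{Fug89}, but to fourth
order, and find a positive quartic coefficient for all $n>d$. This is the
counterpart of the secondary nondegeneracy condition in \cite{FP24}. For the
Euclidean perimeter, control of the tilt of the normal is due to Fusco and
Julin \cite{FJ14}, and a calibration proof to Hensel and Laux \cite{HL26}.

\item \emph{Radial functions (Subsection~\ref{sec:radial}).}
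We keep the remainders in the transport proof of Cordero-Erausquin, Nazaret,
and Villani \cite{CNV04}, an idea taken from \cite{CFMP09}, and obtain an
$L^2$ estimate for $|u'|^{p/2}$.

\item \emph{From level sets to gradients
(Subsections~\ref{sec:levels} and~\ref{sec:gradient}).}
Each superlevel set is assigned a center. The P\'olya--Szeg\H o deficit
controls the derivative of the center with respect to the radius of the level.
Hence the degenerate part of the error reduces to a single vector, whose
length $t$ satisfies $\eps t^2+t^4\le C\delta$.
\end{enumerate}

Throughout, $c$, $C$, and the constants implicit in $\lesssim$, $\asymp$, and
$O(\cdot)$ depend only on $d,n,p$. In Section~\ref{sec:sets} they depend only
on $d$, $n$, and the exponent $m$.

\section{Cone coordinates and translated profiles}\label{sec:cone}

\subsection{The change of variables and the Gauss--Green formula}

As in \cite{DEL16,FLZ26}, write $v(x)=w(|x|^{\alpha-1}x)$ and
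$\nabla_\alpha w=(\partial_rw,(\alpha r)^{-1}\nabla_\theta w)$. Norms of
functions on $\Omega$ are taken with respect to $\mu$. For functions of the
radius alone, $d\mu$ means $r^{n-1}dr$. Since $d-p-ap=\alpha(n-p)$ and
$d-bq=\alpha n$,
\[
 \|v\|^p=\alpha^{p-1}\|\nabla_\alpha w\|_p^p,\qquad
 \int_{\R^d}|x|^{-bq}|v|^q\,dx=\alpha^{-1}\|w\|_q^q.
\]
The function $v_\star$ becomes $U$, where
\begin{equation}\label{eq:U}
 U(r)=(1+r^{p'})^{-(n-p)/p},\qquad
 h:=-U'=\beta r^{1/(p-1)}U^{q/p},\qquad \beta:=\frac{n-p}{p-1}.
\end{equation}
We identify $v$ with $w$. Thus
\[
 1+\delta(w)=\frac{\|\nabla_\alpha w\|_p^p\,\|U\|_q^p}{\|h\|_p^p\,\|w\|_q^p},
 \qquad
 D(w)=\inf_{A,\lambda}
 \frac{\|\nabla_\alpha(w-AU(\lambda\,\cdot))\|_p}{\|\nabla_\alpha w\|_p}.
\]
The \emph{dilations} $w\mapsto\lambda^{n/q}w(\lambda\,\cdot)$ preserve both
norms. Since $U$ is radial,
\begin{equation}\label{eq:D-angular}
 D(w)\ge\|(\nabla_\alpha w)_T\|_p\big/\|\nabla_\alpha w\|_p.
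\end{equation}

Because $n>p$, cutting off at $0$ and $\infty$ shows that
$C_c^\infty(\Omega)$ is dense in the energy space, and that this space
contains every locally Lipschitz $w\in L^q$ with $\nabla_\alpha w\in L^p$.
Let $\mathcal C$ be the class of nonzero Lipschitz functions $w$, compactly
supported in $\Omega$, with $\nabla w\ne0$ a.e.\ on $\{w\ne0\}$. This class is
dense: interpolate a smooth function affinely on a fine triangulation, and
perturb the nonzero nodal values to make them distinct.

For a set of finite volume and perimeter, define
\[
 F_E(\theta):=(n-1)\int_0^\infty\mathbf 1_E(r\theta)\,r^{n-2}\,dr.
\]
If $X=X(\theta)$ is a $C^1$ field independent of $r$, then
\eqref{eq:perimeter} and the Gauss--Green theorem give
\begin{equation}\label{eq:gauss}
 \int\nu\cdot X\,dP=\int_{\Sph}F_E
 \left(X_r+\frac{\operatorname{div}_\theta X_T}{(n-1)\alpha}\right)d\sigma.
\end{equation}
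Indeed, a radial cutoff at scale $\varrho$ produces an error
$O(\varrho^{n-1})$ as $\varrho\to0$ and $O(\mu(E)/\varrho)$ as
$\varrho\to\infty$. If $E$ is bounded, so is $F_E$, and \eqref{eq:gauss}
extends to continuous $X$ with $X_T\in W^{1,1}(\Sph)$.

\subsection{The deficit of a translated profile}

Translation in the variable $z$ is not a symmetry, but at $\aFS$ it costs
nothing to second order. For $p=2$, approximate translations also serve as
test functions in \cite{LW26}.

\begin{lemma}\label{lem:translate}
Let $\aFS/2\le\alpha\le2\aFS$, $\ee\in\Sph$, and $w_t(z)=U(|z-t\ee|)$. There
are $c_1,t_1>0$, depending only on $d,n,p$, such that
\[
 \delta(w_t)=c_1\alpha^{-2}\eps t^2+O(t^4),\qquad D(w_t)\ge ct
 \qquad(0<t\le t_1).
\]
\end{lemma}

\begin{proof}
Write $x=\theta\cdot\ee$, and for $\tau\in\R$ set
\[
 A(\tau)=\int_{\Sph}|\theta+\tau\ee|^{n-d}
 \left(1+(\alpha^{-2}-1)\frac{\tau^2(1-x^2)}{|\theta+\tau\ee|^2}\right)^{p/2}
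 d\sigma,\qquad
 V(\tau)=n\mu(B_1+\tau\ee).
\]
The fraction is the squared sine of the angle between $\theta$ and
$\theta+\tau\ee$. Polar coordinates about $t\ee$ and the layer-cake formula
give
\[
 \frac{\|\nabla_\alpha w_t\|_p^p}{\|h\|_p^p}=\int_0^\infty A(t/r)\,d\pi_0(r),
 \qquad
 \frac{\|w_t\|_q^q}{\|U\|_q^q}=\int_0^\infty V(t/r)\,d\pi_1(r),
\]
where $\pi_j$ is the probability measure proportional to
$r^{n+p'-1}(1+r^{p'})^{-n-j}dr$.

For $|\tau|<1$ we have
$V(\tau)=\int(\tau x+\sqrt{1-\tau^2(1-x^2)})^n\,d\sigma$. Both $A$ and $V$ are
even, smooth on $(-1,1)$, and $O((1+|\tau|)^{n-d})$. Using
$\int x^2d\sigma=1/d$, we find for all $\tau\ge0$
\begin{equation}\label{eq:AV}
\begin{aligned}
 A(\tau)&=1+\frac{(n-d)(n-2)+p(d-1)(\alpha^{-2}-1)}{2d}\,\tau^2
 +O(\tau^4+\tau^K),\\
 V(\tau)&=1+\frac{n(n-d)}{2d}\,\tau^2+O(\tau^4+\tau^K),
\end{aligned}
\end{equation}
with $K=\max\{4,n-d\}$. Since $n+p'>p+p'\ge4$, we have $K<n+p'$. The
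remainders therefore integrate to $O(t^4)$.

Let $a_j=\int r^{-2}d\pi_j$. The beta integrals
$I(\gamma,l)=\int_0^\infty r^{\gamma-1}(1+r^{p'})^{-l}dr$ satisfy
$I(\gamma,n+1)=(1-\gamma/(np'))I(\gamma,n)$, so $a_1/a_0=(n+p-2)/(n-p)$. As
$p/q=(n-p)/n$, the coefficient of $t^2$ in $\delta(w_t)$ is
\[
 \frac{a_0}{2d}\bigl[(n-d)(n-2)+p(d-1)(\alpha^{-2}-1)-(n-d)(n+p-2)\bigr]
 =\frac{p(d-1)a_0}{2d}\,\frac{\eps}{\alpha^2}.
\]
Finally, $|(\nabla_\alpha w_t)_T|\ge ct\sqrt{1-x^2}$ at $z=t\ee+r\theta$ for
$1\le r\le2$. Hence $D(w_t)\ge ct$ by \eqref{eq:D-angular}.
\end{proof}

\begin{remark}\label{rem:balls}
With $p=1$, $A(\tau)$ is the perimeter of $B_1+\tau\ee$, and \eqref{eq:AV}
gives $A/V^{(n-1)/n}=1+\frac{d-1}{2d}\alpha^{-2}\eps\tau^2+O(\tau^4)$. For
this ball, $\mathfrak a\asymp\tau$ and
$\int|\nu-\partial_r|^m\,dP\asymp\tau^m$ for $m=2,4$. So the two sides in
Theorem~\ref{thm:isop} are comparable for small $\tau>0$, uniformly in
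$\alpha\in[\aFS/2,\aFS]$.
\end{remark}

\section{Sets of small isoperimetric deficit}\label{sec:sets}

In this section $n>d\ge2$. Put
\[
 k:=\frac1{n-1}\in\Bigl(0,\frac1{d-1}\Bigr),\qquad
 \ell(r):=\min\{1,|\log r|\}.
\]
The next proposition says that the degeneracy at the threshold is carried
entirely by the first angular moment of the set.

\begin{proposition}\label{prop:sets}
Let $0<\alpha\le\aFS$ and $m\ge2$. Suppose $\mu(E)=\mu(B_1)$ and
$P_\alpha(E)<\infty$, and put
\[
 \iota:=P_\alpha(E)-1,\qquad M:=\int_E\theta\,d\mu,\qquad \eta:=|M|.
\]
Then
\begin{gather}
 \eps\eta^2+\eta^4\lesssim\iota,\label{eq:set-moment}\\
 \int|\nu-\partial_r|^m\,dP+\int_{E\triangle B_1}\ell(r)^{m-1}\,d\mu
 \lesssim\iota+\eta^m,\label{eq:set-tilt}\\
 \left|\int\theta\,dP-(n-1)M\right|\lesssim\iota+\eta^2.\label{eq:set-center}
\end{gather}
\end{proposition}

\subsection{A fourth-order inequality on the sphere}

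Integrals and norms of functions on $\Sph$ refer to $\sigma$. Set
\[
 L:=-\frac{\Delta_\theta}{d-1},\qquad
 \Gamma(\varphi,\chi):=\frac{\nabla_\theta\varphi\cdot\nabla_\theta\chi}{d-1},
 \qquad \Gamma(\varphi):=\Gamma(\varphi,\varphi).
\]
The three lowest eigenvalues of $L$ are $0$, $1$, and $\Lambda:=2d/(d-1)>2$.
Consider
\begin{equation}\label{eq:F}
 F=1+Y+f\ge0,\qquad Y=t\,\theta\cdot\ee,\quad t\ge0,\quad \ee\in\Sph,
\end{equation}
where $f\in L^d(\Sph)$ is orthogonal to the harmonics of degree $0$ and $1$.
Define
\begin{equation}\label{eq:phi}
 Q:=(\theta\cdot\ee)^2-\frac1d,\qquad \psi:=\Lambda L^{-1}f,\qquad
 \chi:=\psi-\frac{t^2}2Q,\qquad \varphi:=Y+\chi.
\end{equation}
Elliptic regularity and the embedding $W^{2,d}(\Sph)\subset C^1(\Sph)$ give
\begin{equation}\label{eq:psi}
 \|\nabla_\theta\psi\|_\infty\lesssim\|f\|_d,\qquad
 \int\Gamma(\psi)=\Lambda^2\int fL^{-1}f\le\Lambda\|f\|_2^2.
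\end{equation}

\begin{lemma}\label{lem:sphere}
If $t+\|f\|_d$ is small enough, depending on $d$ and $n$, then
\[
 \mathcal A:=\int F\Bigl(\sqrt{1-k\Gamma(\varphi)}+kL\varphi\Bigr)
 \ge\|F\|_{1+k}+c\bigl(t^4+\|f\|_2^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E=t^4+\|f\|_2^2$. The symbol $o(\mathcal E)$ refers to the limit
$t+\|f\|_d\to0$. Put
\[
 B:=t^2\int fQ,\qquad Z:=\frac{t^4}{d(d+2)}.
\]
We have $LY=Y$, $LQ=\Lambda Q$, and $\Gamma(Y)=t^2/d-t^2Q/(d-1)$. Also
\begin{equation}\label{eq:moments}
 \int Y^2=\frac{t^2}d,\qquad \int Y^4=3Z,\qquad
 t^4\int Q^2=\frac{4Z}\Lambda,\qquad \int\Gamma(Y)^2=\frac{d+1}{d-1}Z.
\end{equation}

\emph{Expansion of $\mathcal A$.}
By \eqref{eq:psi}, $\|\nabla_\theta\chi\|_\infty=o(1)$ and
$\|\nabla_\theta\chi\|_2^2\lesssim\mathcal E$. The Cauchy--Schwarz inequality
then shows that $\int f\,\Gamma(Y,\chi)$ and $\int(Y+f)\Gamma(\chi)$ are
$o(\mathcal E)$. Moreover, $\int\Gamma(Y,\chi)=0$,
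$2Y\Gamma(Y,\chi)=t^2\Gamma(Q,\chi)$, and $\int Q\psi=\int Qf$. Therefore
\begin{align*}
 \int F\,\Gamma(Y)&=\frac{t^2}d-\frac B{d-1},\\
 2\int F\,\Gamma(Y,\chi)&=\Lambda B-2Z+o(\mathcal E),\\
 \int F\,\Gamma(\chi)&\le\Lambda\|f\|_2^2-\Lambda B+Z+o(\mathcal E),\\
 \int F\,L\varphi&=\frac{t^2}d+\Lambda\|f\|_2^2-\frac\Lambda2B.
\end{align*}
In particular $\int F\,\Gamma(\chi)\lesssim\mathcal E$. Since
$|\Gamma(\varphi)^2-\Gamma(Y)^2|\lesssim
t^3|\nabla_\theta\chi|+|\nabla_\theta\chi|^4$, it follows that
\[
 \int F\,\Gamma(\varphi)^2=\frac{d+1}{d-1}Z+o(\mathcal E),\qquad
 \int F\,\Gamma(\varphi)^3=o(\mathcal E).
\]
Using $\sqrt{1-s}=1-s/2-s^2/8+O(s^3)$, we obtain
\begin{equation}\label{eq:A-expansion}
 \frac2k(\mathcal A-1)\ge\frac{t^2}d+\Lambda\|f\|_2^2-\frac{2d-1}{d-1}B
 +\left(1-\frac{k(d+1)}{4(d-1)}\right)Z+o(\mathcal E).
\end{equation}

\emph{Expansion of the norm.}
The function $f$ need not be uniformly small. Write $f=f_2+f_>$, where $f_2$
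is its component of degree two, and put $F_0=1+Y+f_2$. This function is
uniformly close to $1$. For $s\ge-1$ we have $(1+s)^{1+k}\le(1+s)(1+ks)$,
because $0<k<1$. Hence
\[
 F^{1+k}\le F_0^{1+k}+(1+k)F_0^kf_>+kF_0^{k-1}f_>^2.
\]
Up to a uniform error $O(t^3+t\|f\|_2+\|f\|_2^2)$, the function $F_0^k$ is a
sum of harmonics of degree at most two. So $\int F_0^kf_>=o(\mathcal E)$. Also
$\int(Y+f_2)^3=3B+o(\mathcal E)$ and $\int(Y+f_2)^4=3Z+o(\mathcal E)$.
Taylor's formula now gives $\int F^{1+k}\le1+\frac{k(1+k)}2S$, where
\[
 S=\frac{t^2}d+\|f_2\|_2^2+2\|f_>\|_2^2+(k-1)B+\frac{(k-1)(k-2)}4Z
 +o(\mathcal E).
\]
Since $S^2=(d+2)Z/d+o(\mathcal E)$, taking the power $1/(1+k)$ yields
\begin{equation}\label{eq:norm-expansion}
 \frac2k\bigl(\|F\|_{1+k}-1\bigr)\le S-\frac{k^2(d+2)}{4d}Z+o(\mathcal E).
\end{equation}

\emph{Positivity of the quartic coefficient.}
Subtracting \eqref{eq:norm-expansion} from \eqref{eq:A-expansion}, we get
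\begin{align*}
 \frac2k\bigl(\mathcal A-\|F\|_{1+k}\bigr)\ge{}&(\Lambda-2)\|f_>\|_2^2
 +o(\mathcal E)\\
 &+\frac{d+1}{d-1}\|f_2\|_2^2-\left(\frac d{d-1}+k\right)B
 +\left(1+\frac{d-2}{d-1}k+\frac{k^2}d\right)\frac Z2.
\end{align*}
By \eqref{eq:moments}, $|B|\le\|f_2\|_2\sqrt{2(d-1)Z/d}$. The second line is
thus bounded below by a quadratic form in $(\|f_2\|_2,\sqrt Z)$. Completing
the square in $\|f_2\|_2$ leaves $Z/2$ times
\[
 1+\frac{d-2}{d-1}k+\frac{k^2}d-\frac{(d+(d-1)k)^2}{d(d+1)}
 =\frac{1-(d-1)k}{d+1}\left(1+\frac{d-3}{d-1}k\right).
\]
This is positive for $d\ge2$ and $0<k<1/(d-1)$. The form is therefore positive
definite, and the term $o(\mathcal E)$ can be absorbed.
\end{proof}

The factor $1-(d-1)k=(n-d)/(n-1)$ vanishes at $n=d$, as translation invariance
of the Euclidean problem requires.

\subsection{Reduction to bounded sets}

\begin{lemma}\label{lem:truncation}
Let $\alpha=\aFS$, and let $E$ and $\iota$ be as in
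Proposition~\ref{prop:sets}. Then $\mu(E\triangle B_1)\to0$ as $\iota\to0$,
uniformly in $E$. If $\iota$ is small, there is $\varrho\in(1,3/2)$ such that
$E':=E\cap B_\varrho$ satisfies
\begin{gather}
 P_\alpha(E')-(n\mu(E'))^{(n-1)/n}\le\iota,\label{eq:trunc-deficit}\\
 \mu(E\setminus E')+P_\alpha(E;\{r\ge\varrho\})
 +P_\alpha(E';\partial B_\varrho)\le7\iota.\label{eq:trunc-error}
\end{gather}
\end{lemma}

\begin{proof}
Let $v(\varrho)=\mu(E\setminus B_\varrho)$ and
$\Pi(\varrho)=P_\alpha(E;\{r\ge\varrho\})$. For a.e.\ $\varrho$, cutting $E$
along $\partial B_\varrho$ creates on each piece a new boundary of measure
$|v'(\varrho)|$. Formula \eqref{eq:gauss} for $E\setminus B_\varrho$ and
$X=\partial_r$ gives
\[
 |v'(\varrho)|+(n-1)\int_{E\setminus B_\varrho}r^{-1}d\mu\le\Pi(\varrho).
\]
The Euclidean total variation of $r^{n-d}\mathbf 1_{E\setminus B_\varrho}$ is
therefore at most $C\Pi(\varrho)$. The Sobolev inequality in $BV(\R^d)$ yields
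the following bound, which is also in \cite[Lemma~3.2]{FLZ26}:
\begin{equation}\label{eq:tail}
 v(\varrho)^{(d-1)/d}\le C\varrho^{-(n-d)/d}\,\Pi(\varrho).
\end{equation}
By \eqref{eq:tail} and $BV$ compactness on annuli, any sequence of sets with
$\iota\to0$ has a subsequence converging in $L^1(\mu)$. The limit has volume
$1/n$ and perimeter at most $1$, so it is $B_1$ by Theorem~A. This proves the
first assertion. In particular, $v(1)$ is small when $\iota$ is small.

Suppose that $|v'|>\Pi/2$ a.e.\ in $(1,3/2)$. Then $v>0$ there, and
$(v^{1/d})'\le-c$ by \eqref{eq:tail}. This is impossible for small $v(1)$. So
we can choose a cutting radius $\varrho\in(1,3/2)$ with
$|v'(\varrho)|\le\Pi(\varrho)/2$. By \eqref{eq:tail} we also have
$nv(\varrho)\le Cv(1)^{1/d}\Pi(\varrho)\le\Pi(\varrho)/4$. Thus
\[
 0\le P_\alpha(E')-(n\mu(E'))^{(n-1)/n}
 \le1+\iota-\frac{\Pi(\varrho)}2-\bigl(1-nv(\varrho)\bigr)
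 \le\iota-\frac{\Pi(\varrho)}4,
\]
where the first inequality is Theorem~A. Both claims follow.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sets}}

\begin{proof}[Proof for $\alpha=\aFS$]
Along with \eqref{eq:set-moment}--\eqref{eq:set-center} we prove
\begin{equation}\label{eq:eta-tilt}
 \eta^2\lesssim\iota+\int|\nu_T|^2\,dP.
\end{equation}
The left sides of all four estimates are $O(1+\iota)$, so we may assume that
$\iota$ is small. Let $E'$ be given by Lemma~\ref{lem:truncation}, with
perimeter measure $P'$ and normal $\nu'$. Put $F=F_{E'}$ and
$\bar F=\int F\,d\sigma$. Then $0\le F\le(3/2)^{n-1}$, and
\[
 \|F-1\|_1\le(n-1)\int_{E'\triangle B_1}r^{-1}d\mu\to0
 \qquad\text{as }\iota\to0.
\]
Decompose $F/\bar F=1+Y+f$ as in \eqref{eq:F}. Then $f$ is uniformly bounded
and $t+\|f\|_d$ is small.

\emph{Rays with gaps.}
By the slicing theory of $BV$ functions \cite[Section~3.11]{AFP00}, for a.e.\
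$\theta$ the slice $E'_\theta=\{r:r\theta\in E'\}$ is equivalent to a union of
separated intervals whose endpoints are locally finite in $(0,\infty)$. If
$J(\theta)$ is the sum of $r^{n-1}$ over their left endpoints, then
\[
 \int J\,d\sigma=\int(\nu'_r)_-\,dP'.
\]
Let $\bar r(\theta)\le3/2$ be the last right endpoint, with $\bar r=0$ for an
empty slice. The set $(0,\bar r)\setminus E'_\theta$ lies below the last left
endpoint. Hence
\begin{equation}\label{eq:gaps}
 0\le\bar r^{\,n-1}-F\le J.
\end{equation}
The ray volume $V(\theta):=n\int_{E'_\theta}r^{n-1}dr$ satisfies
\begin{equation}\label{eq:ray-volume}
 F^{1+k}\le V\le\bar r^{\,n}\le F^{1+k}+\tfrac32(1+k)J.
\end{equation}
The first inequality holds because, for given $F$, an interval starting at $0$
has the least volume. The last follows from \eqref{eq:gaps} and the convexity
of $s^{1+k}$.

\emph{The test field.}
With $\varphi$ from \eqref{eq:phi}, define the unit field
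\[
 X:=\Bigl(\sqrt{1-k\Gamma(\varphi)},\
 -\sqrt{\tfrac k{d-1}}\,\nabla_\theta\varphi\Bigr),\qquad
 \mathcal X:=\int(1-\nu'\cdot X)\,dP'=\frac12\int|\nu'-X|^2\,dP'.
\]
By \eqref{eq:psi}, $|X-\partial_r|\le C(t+|\nabla_\theta\psi|)\le1/10$. Since
$\aFS^2=(d-1)k$, formula \eqref{eq:gauss} and Lemma~\ref{lem:sphere} give
\begin{equation}\label{eq:calibration}
\begin{aligned}
 P_\alpha(E')&=\mathcal X
 +\int F\Bigl(\sqrt{1-k\Gamma(\varphi)}+kL\varphi\Bigr)d\sigma\\
 &\ge\mathcal X+\|F\|_{1+k}+c\bigl(t^4+\|f\|_2^2\bigr).
\end{aligned}
\end{equation}
Where $\nu_r'<0$, we have
$1-\nu'\cdot X\ge\frac9{10}+|\nu_r'|\ge\frac{19}{10}|\nu_r'|$. Thus
$\int J\,d\sigma\le\frac{10}{19}\mathcal X$. Now use \eqref{eq:ray-volume},
the concavity of $s^{1/(1+k)}$, and the fact that $\|F\|_{1+k}$ is close
to $1$:
\[
 (n\mu(E'))^{(n-1)/n}=\left(\int V\,d\sigma\right)^{1/(1+k)}
 \le\|F\|_{1+k}+\frac32\|F\|_{1+k}^{-k}\int J\,d\sigma
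 \le\|F\|_{1+k}+\frac9{10}\mathcal X.
\]
Combining this with \eqref{eq:calibration} and \eqref{eq:trunc-deficit}, we
arrive at
\begin{equation}\label{eq:core}
 \mathcal X+\int J\,d\sigma+t^4+\|f\|_2^2\lesssim\iota.
\end{equation}

\emph{Tilt of the normal.}
We have $1\le2\nu_r'+12|\nu'-X|^2$, since $\nu'_r<1/2$ implies
$|\nu'-X|\ge1/2$. Applying \eqref{eq:gauss} to the field
$|\nabla_\theta\psi|^2\partial_r$, and then \eqref{eq:psi} and
\eqref{eq:core}, we find
\[
 \int|\nabla_\theta\psi|^2\,dP'
 \le2\int F|\nabla_\theta\psi|^2\,d\sigma+C\mathcal X\lesssim\iota.
\]
For $m\ge2$ we have
$|\nu'-\partial_r|^m\lesssim|\nu'-X|^2+|\nabla_\theta\psi|^2+t^m$. With
\eqref{eq:trunc-error}, this gives
\begin{equation}\label{eq:tilt-t}
 \int|\nu'-\partial_r|^m\,dP'+\int|\nu-\partial_r|^m\,dP\lesssim\iota+t^m.
\end{equation}

\emph{Position of the boundary.}
By \eqref{eq:trunc-error}, \eqref{eq:ray-volume}, and \eqref{eq:core},
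$\int F^{1+k}d\sigma=1+O(\iota)$. The same integral equals
$\bar F^{1+k}(1+O(t^2+\|f\|_2^2))$. Hence $\bar F=1+O(t^2+\iota)$ and
\begin{equation}\label{eq:F-close}
 \int|F-1|^m\,d\sigma\lesssim\iota+t^m.
\end{equation}
On each ray, $\ell(r)\le2|r-1|$ and \eqref{eq:gaps} give
\[
 \int_{E'_\theta\triangle(0,1)}\ell(r)^{m-1}r^{n-1}dr
 \lesssim J+|\bar r^{\,n-1}-1|^m\lesssim J+|F-1|^m.
\]
Integrating in $\theta$ and using \eqref{eq:trunc-error}, we get
\begin{equation}\label{eq:position-t}
 \int_{E\triangle B_1}\ell(r)^{m-1}\,d\mu\lesssim\iota+t^m.
\end{equation}

\emph{The moments.}
We have $nM=\int\theta F^{1+k}d\sigma+O(\iota)$ and $n=(n-1)(1+k)$.
Linearizing at $F=1$ and using \eqref{eq:F-close} with $m=2$, we obtain
\begin{equation}\label{eq:M-t}
 (n-1)M=\int\theta F\,d\sigma+O(\iota+t^2),\qquad
 \int\theta F\,d\sigma=\frac{\bar Ft}d\,\ee.
\end{equation}
As $t$ is small, $\eta\lesssim t+\iota$ and $t\lesssim\eta+\iota$. Now
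\eqref{eq:core} gives \eqref{eq:set-moment}, while \eqref{eq:tilt-t} and
\eqref{eq:position-t} give \eqref{eq:set-tilt}. By \eqref{eq:gauss},
\eqref{eq:trunc-error}, and \eqref{eq:tilt-t} with $m=2$,
\[
 \int\theta F\,d\sigma=\int\theta\,\nu'_r\,dP'
 =\int\theta\,dP+O(\iota+t^2).
\]
With \eqref{eq:M-t} this proves \eqref{eq:set-center}. Finally, apply
\eqref{eq:gauss} on $E'$ to the field $(0,\nabla_\theta(\theta\cdot\ee))$.
Since $\nu_T'=0$ on $\partial B_\varrho$, we get
$t\lesssim\int|\nu'_T|\,dP'\le\int|\nu_T|\,dP$, and \eqref{eq:eta-tilt}
follows.
\end{proof}

\begin{proof}[Proof for $\alpha<\aFS$]
Let $P^*$, $\nu^*$, and $\iota^*$ be the quantities associated with $E$ at
$\aFS$. Put $\lambda=\alpha/\aFS$ and
$j=(1-\eps|\nu_T|^2)^{1/2}\in[\lambda,1]$. By \eqref{eq:perimeter},
\[
 dP^*=j\,dP,\qquad j\nu^*=(\nu_r,\lambda\nu_T).
\]
Thus $\iota=\iota^*+\int(1-j)\,dP$, and both summands are nonnegative. Since
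$1-j\ge\eps|\nu_T|^2/2$ and $\lambda^2\le j$,
\[
 \eps\int|\nu_T^*|^2\,dP^*\le\eps\int|\nu_T|^2\,dP\le2\iota.
\]
Together with \eqref{eq:eta-tilt} and $\eta^4\lesssim\iota^*$, this proves
\eqref{eq:set-moment}. Next,
\[
 |\nu-\partial_r|\le(1-\lambda)|\nu_T|+j|\nu^*-\partial_r|+(1-j)
 \le2\eps|\nu_T|+j|\nu^*-\partial_r|.
\]
So $\int|\nu-\partial_r|^m\,dP\lesssim\iota+\int|\nu^*-\partial_r|^m\,dP^*$,
which gives \eqref{eq:set-tilt}. The measure $P-P^*$ has mass at most $\iota$,
which gives \eqref{eq:set-center}.
\end{proof}

\section{From level sets to the gradient distance}

The aim of this section is the following estimate for nonnegative functions.

\begin{proposition}\label{prop:functions}
Let $0<\alpha\le\aFS$, and let $0\le u\in\mathcal C$ satisfy
$\|u\|_q=\|U\|_q$ and $\delta:=\delta(u)\le1$. Then $\delta\ge0$, and after a
dilation of $u$ there is $t\in[0,1]$ such that
\[
 \|\nabla_\alpha(u-U)\|_p\lesssim\delta^{1/\bar p}+t,\qquad
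 \eps t^2+t^4\lesssim\delta.
\]
\end{proposition}

We first collect some elementary inequalities. For $x,y\ge0$, homogeneity and
Taylor's formula at $x=y$ give
\begin{equation}\label{eq:R}
 \mathcal R(x,y):=x^p-y^p-py^{p-1}(x-y)
 \asymp(x^{p/2}-y^{p/2})^2\asymp(x+y)^{p-2}(x-y)^2.
\end{equation}
Hence, for nonnegative $f_1,f_2,\Theta$ with
$\|f_1\|_p+\|f_2\|_p\lesssim1$,
\begin{equation}\label{eq:holder}
 \|f_1-f_2\|_p^{\bar p}\lesssim\int\mathcal R(f_1,f_2)\,d\mu,\qquad
 \|f_1\Theta\|_p^{\bar p}\lesssim\int f_1^p\,\Theta^{\bar p}\,d\mu.
\end{equation}
These are immediate for $p\ge2$, and follow from H\"older's inequality for
$p<2$.

The energy density of $U$ in the variable $\tau=\log r$ is
\[
 H(\tau):=e^{n\tau}h(e^\tau)^p=\beta^pe^{(n+p')\tau}(1+e^{p'\tau})^{-n}.
\]
Its logarithm is concave and Lipschitz. Moreover, $H\asymp e^{(n+p')\tau}$ for
$\tau\le0$ and $H\asymp e^{-\beta\tau}$ for $\tau\ge0$. Let $W$ be $H$ or
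$e^{-2\tau}H$. Since $n+p'>2$, we have $\int_\tau^\infty W\lesssim W(\tau)$
for $\tau\ge0$ and $\int_{-\infty}^\tau W\lesssim W(\tau)$ for $\tau\le0$.
This implies the Hardy inequality
\begin{equation}\label{eq:hardy}
 \int_I|\phi-\phi(0)|^2\,W\,d\tau\lesssim\int_I|\phi'|^2\,W\,d\tau
\end{equation}
for every interval $I\ni0$ and every locally Lipschitz $\phi$. Indeed, if
$\phi(0)=0$, Fubini's theorem gives
$\int_0^T|\phi|^2W\lesssim\int_0^T|\phi||\phi'|W$, and likewise on $(-T,0)$.

\subsection{Stability for radial decreasing functions}\label{sec:radial}

Radial stability in the gradient norm is known \cite{DT22}. We need the
following form, which implies it for decreasing functions by
\eqref{eq:holder}.

\begin{lemma}\label{lem:radial}
Let $u:[0,\infty)\to[0,\infty)$ be Lipschitz and nonincreasing, with compact
support and $\|u\|_q=\|U\|_q$. After a dilation of $u$, the function $g=-u'$
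satisfies
\[
 \int(g^{p/2}-h^{p/2})^2\,d\mu\lesssim\|g\|_p^p-\|h\|_p^p.
\]
\end{lemma}

\begin{proof}
\emph{The transport identity.}
Let $\{u>0\}=[0,r_0)$. Define the increasing $C^1$ bijection
$T:(0,r_0)\to(0,\infty)$ by $\int_0^ru^q\,d\mu=\int_0^{T(r)}U^q\,d\mu$, and
dilate $u$ so that $T(1)=1$. Put
\begin{equation}\label{eq:zeta}
 \tau=\log T(r),\qquad \zeta=\frac{rT'}T=\frac{u^qr^n}{U(T)^qT^n},\qquad
 \tilde h=\beta T^{1/(p-1)}u^{q/p}\,\mathbf 1_{(0,r_0)}.
\end{equation}
We regard $\zeta$ as a positive, locally Lipschitz function of $\tau\in\R$.
Then $d\tau=\zeta\,dr/r$, and $r^n\tilde h^p=\zeta H(\tau)$ by \eqref{eq:U}.
In particular $\|\tilde h\|_p=\|h\|_p$. With $\gamma=q(n-1)/n=1+q/p'$,
Tonelli's theorem and \eqref{eq:zeta} give
\begin{align*}
 \int\tilde h^{p-1}g\,d\mu
 &=\frac{\beta^{p-1}}\gamma\int_0^{r_0}u^\gamma\,(Tr^{n-1})'\,dr\\
 &=\frac{\beta^{p-1}}\gamma\int_\R e^{n\tau}U(e^\tau)^\gamma\,
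 \zeta^{-1/n}(\zeta+n-1)\,d\tau.
\end{align*}
The same computation for $u=U$ shows that the last expression equals
$\|h\|_p^p$ when $\zeta\equiv1$.

The function $\Psi(\zeta)=\zeta^{-1/n}(\zeta+n-1)-n$ decreases on $(0,1)$,
increases on $(1,\infty)$, and has $\Psi(1)=0<\Psi''(1)$. Also
$\beta^pe^{n\tau}U(e^\tau)^\gamma\ge H(\tau)$. Therefore
\begin{equation}\label{eq:transport}
 \|g\|_p^p-\|h\|_p^p\ge\int\mathcal R(g,\tilde h)\,d\mu
 +c\int_\R\Psi(\zeta)H\,d\tau\ge0.
\end{equation}
Let $\Delta$ be any positive upper bound for the left side. By \eqref{eq:R},
it remains to show that
\begin{equation}\label{eq:radial-goal}
 \int(\tilde h^{p/2}-h^{p/2})^2\,d\mu\lesssim\Delta.
\end{equation}
The left side is at most $2\|h\|_p^p$, so we may assume that $\Delta$ is
small.

\emph{Pointwise control of the transport.}
Differentiating \eqref{eq:zeta} and using $u'\le0$, we get the one-sided bound
\[
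 \frac{d\zeta}{d\tau}=n+\frac{qru'}u
 -\zeta\,\frac d{d\tau}\log\bigl(e^{n\tau}U(e^\tau)^q\bigr)\le C(1+\zeta).
\]
So $\zeta(\tau_1)\le1/2$ implies $\zeta\le3/4$ on $[\tau_1,\tau_1+c]$, and
$\zeta(\tau_1)\ge2$ implies $\zeta\ge3/2$ on $[\tau_1-c,\tau_1]$. In either
case \eqref{eq:transport} gives $H(\tau_1)\le C_1\Delta$. Hence
$1/2<\zeta<2$ on $I_1=\{H>C_1\Delta\}$, which is an interval containing $0$.

The shift $\phi(\tau)=\log r-\tau$ satisfies $\phi(0)=0$ and
$\phi'=1/\zeta-1$. On $I_1$ we have $|\phi'|\le1$ and
$|\phi'|^2\lesssim\Psi(\zeta)$. By \eqref{eq:transport} and \eqref{eq:hardy},
\begin{equation}\label{eq:shift}
 \int_{I_1}(\phi^2+|\phi'|^2)H\,d\tau\lesssim\Delta.
\end{equation}
If $\tau_1\in I_1$ and $|\phi(\tau_1)|\ge1$, then $|\phi|\ge1/2$ on an adjacent
subinterval of $I_1$ of length $1/2$. Then $H(\tau_1)\le C_2\Delta$, with
$C_2\ge C_1$. Thus $|\phi|\le1$ on the interval
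$I=\{H>C_2\Delta\}=(\tau_-,\tau_+)$, which contains $0$ for small $\Delta$.

\emph{Conclusion.}
By \eqref{eq:shift}, the radii with $\tau\in I$ contribute to
\eqref{eq:radial-goal} the amount
\[
 \int_I\Bigl(\sqrt{\zeta H(\tau)}-\sqrt{H(\tau+\phi)}\Bigr)^2
 \frac{d\tau}\zeta
 \lesssim\int_I(\phi^2+|\phi'|^2)H\,d\tau\lesssim\Delta.
\]
The other radii contribute at most
$2\int_{-\infty}^{\tau_-+1}H+2\int_{\tau_+-1}^\infty H
\lesssim H(\tau_-)+H(\tau_+)\lesssim\Delta$.
\end{proof}

\subsection{Rearrangement and the centers of the level sets}\label{sec:levels}

Let $0\le u\in\mathcal C$, and for the moment let $\alpha>0$ be arbitrary. Put
$R(\xi)=(n\mu\{u>\xi\})^{1/n}$ and $s_0=R(0)$. Since $\nabla u\ne0$ a.e.\ on
$\{u>0\}$, the coarea formula shows that $R^n$ is absolutely continuous on
$[0,\max u]$, with
\[
 -R^{n-1}R'(\xi)=\int|\nabla_\alpha u|^{-1}\,dP_\alpha(\{u>\xi\};\cdot)
 \qquad\text{for a.e. }\xi.
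\]
By Theorem~A and $P_\alpha\ge\min\{1,\aFS/\alpha\}P_{\aFS}$, the function
$-R'$ has a positive lower bound. The inverse $u^*$ of $R$, extended by zero,
is therefore Lipschitz. It is the decreasing rearrangement of $u$, and
$g:=-(u^*)'$ is positive a.e.\ on $(0,s_0)$.

Set $\rho=R(u)$ on $\{u>0\}$ and $\rho=\infty$ elsewhere, with the convention
$g(\infty)=h(\infty)=0$. For $s>0$ define
\[
 E_s:=\{\rho<s\},\qquad P_s:=P_\alpha(E_s;\cdot),\qquad G:=g(\rho).
\]
Then $n\mu(E_s)=\min\{s,s_0\}^n$, so $\|G\|_p=\|g\|_p$. For a.e.\ $s<s_0$, the
normal of $E_s$ is $\nu=-\nabla_\alpha u/|\nabla_\alpha u|$. In the variable
$s$, the coarea formula reads
\begin{equation}\label{eq:coarea}
 \int\Theta\,|\nabla_\alpha u|\,d\mu=\int_0^{s_0}g(s)\int\Theta\,dP_s\,ds
 \qquad(\Theta\ge0\text{ Borel}).
\end{equation}
Writing $\iota(s):=s^{1-n}P_\alpha(E_s)-1$ for $s<s_0$, we deduce
\begin{equation}\label{eq:pairing}
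 \int G^{p-1}|\nabla_\alpha u|\,d\mu=\int_0^{s_0}(1+\iota)\,g^p\,d\mu,
\end{equation}
and hence
\begin{equation}\label{eq:ps}
 \|\nabla_\alpha u\|_p^p-\|h\|_p^p
 =\int\mathcal R(|\nabla_\alpha u|,G)\,d\mu
 +p\int_0^{s_0}\iota\,g^p\,d\mu+\bigl(\|g\|_p^p-\|h\|_p^p\bigr).
\end{equation}

From now on, assume the hypotheses of Proposition~\ref{prop:functions}, and
dilate $u$ so that Lemma~\ref{lem:radial} applies to $u^*$. The left side of
\eqref{eq:ps} equals $\delta\|h\|_p^p$. The three terms on the right are
nonnegative, by Theorem~A and Lemma~\ref{lem:radial}. Thus $\delta\ge0$, and
each of them is $O(\delta)$.

Let $\omega=G/|\nabla_\alpha u|$ be the normal velocity of $E_s$. Define the
deficit of a single level by
\[
 \vartheta(s):=\iota(s)+s^{1-n}\int\bigl(\omega^{1-p}+(p-1)\omega-p\bigr)\,dP_s
 \quad(s<s_0),\qquad \vartheta(s):=1\quad(s\ge s_0),
\]
and put $\hat\vartheta=\min\{1,\vartheta\}$. The integrand equals
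$\mathcal R(|\nabla_\alpha u|,G)/(G^{p-1}|\nabla_\alpha u|)$. So
\eqref{eq:coarea} and \eqref{eq:ps} give
$\int\vartheta g^p\,d\mu\lesssim\delta$. By Lemma~\ref{lem:radial}, for every
function $0\le\Theta(s)\le1$,
\begin{equation}\label{eq:swap}
 \int\Theta h^p\,d\mu\le2\int\Theta g^p\,d\mu+C\delta,\qquad
 \int\Theta g^p\,d\mu\le2\int\Theta h^p\,d\mu+C\delta.
\end{equation}
In particular,
\begin{equation}\label{eq:level-deficit}
 \int\hat\vartheta\,h^p\,d\mu\lesssim\delta.
\end{equation}

\begin{lemma}\label{lem:centers}
For $s>0$, let $M(s)=\int_{E_s}\theta\,d\mu$ and $\eta(s)=s^{-n}|M(s)|\le1/n$.
Then $t:=\eta(1)$ satisfies
\[
 \eps t^2+t^4\lesssim\delta,\qquad
 \int\eta^{\bar p}\,(g^p+h^p)\,d\mu\lesssim\delta+t^{\bar p}.
\]
\end{lemma}

\begin{proof}
The vector $y(s)=s^{1-n}M(s)$ plays the role of the center of $E_s$. The
function $M$ is locally Lipschitz with $|M'|\le s^{n-1}$. Hence
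\[
 y'=s^{1-n}\Bigl(M'-\frac{n-1}sM\Bigr),\qquad |y'|\le2.
\]
We claim that
\begin{equation}\label{eq:level-bound}
 \eps\eta^2+\eta^4+|y'|^2\lesssim\hat\vartheta\qquad\text{a.e. on }(0,\infty).
\end{equation}
The left side is bounded, so it suffices to consider $s<s_0$ with
$\vartheta(s)\le1$. The first two terms are controlled by
\eqref{eq:set-moment}, applied to $s^{-1}E_s$.

For the third, \eqref{eq:coarea} gives $M'(s)=\int\theta\,\omega\,dP_s$ and
$\int\omega\,dP_s=s^{n-1}$. In particular,
$\int(\omega+1)\,dP_s\le3s^{n-1}$. Since
$\omega^{1-p}+(p-1)\omega-p\ge c(\omega-1)^2/(\omega+1)$ for all $\omega>0$,
the Cauchy--Schwarz inequality yields
\[
 \Bigl|M'-\int\theta\,dP_s\Bigr|\le\int|\omega-1|\,dP_s
 \lesssim s^{n-1}\sqrt\vartheta.
\]
By \eqref{eq:set-center} and \eqref{eq:set-moment}, we also have
\[
 \Bigl|\int\theta\,dP_s-\frac{n-1}sM\Bigr|\lesssim s^{n-1}(\iota+\eta^2)
 \lesssim s^{n-1}\sqrt\vartheta.
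\]
This proves \eqref{eq:level-bound}.

Let $\xi(s)=|y(s)-y(1)|/s$, so that $|\eta(s)-t/s|\le\xi(s)$. Apply
\eqref{eq:hardy} to $y(e^\tau)$ with $W=e^{-2\tau}H$. By
\eqref{eq:level-bound} and \eqref{eq:level-deficit},
\[
 \int\xi^2h^p\,d\mu\lesssim\int|y'|^2h^p\,d\mu\lesssim\delta.
\]
On $[1,2]$ we have $\xi\le1$ and $t\le2(\eta+\xi)$. Therefore
\[
 \eps t^2+t^4\lesssim\int_1^2(\eps\eta^2+\eta^4+\xi^2)\,h^p\,d\mu
 \lesssim\delta.
\]
Finally, $\eta\le t/s+\min\{1,\xi\}$, and $\int s^{-\bar p}h^p\,d\mu<\infty$
because $n+p'>\bar p$. Hence
$\int\eta^{\bar p}h^p\,d\mu\lesssim t^{\bar p}+\delta$. The bound with $g^p$
follows from \eqref{eq:swap}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:functions}}\label{sec:gradient}

\begin{proof}
Take $t$ from Lemma~\ref{lem:centers}. We have
$\nabla_\alpha u=-|\nabla_\alpha u|\,\nu$ and
$\nabla_\alpha U=-h(r)\partial_r$. So, almost everywhere,
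\begin{equation}\label{eq:four-terms}
\begin{aligned}
 |\nabla_\alpha(u-U)|\le{}&\bigl||\nabla_\alpha u|-G\bigr|+|g(\rho)-h(\rho)|\\
 &+\min\{|\nabla_\alpha u|,G\}\,|\nu-\partial_r|+|h(\rho)-h(r)|.
\end{aligned}
\end{equation}
The second term has $L^p$ norm at most $\|g-h\|_p$. Hence the first two terms
have norm $O(\delta^{1/\bar p})$, by \eqref{eq:holder}, \eqref{eq:ps}, and
Lemma~\ref{lem:radial}.

For the third term, use \eqref{eq:holder}, \eqref{eq:coarea},
\eqref{eq:set-tilt} with $m=\bar p$, and Lemma~\ref{lem:centers}. The
$\bar p$-th power of its norm is at most a constant times
\[
 \int G^{p-1}|\nabla_\alpha u|\,|\nu-\partial_r|^{\bar p}\,d\mu
 \lesssim\int_0^{s_0}(\iota+\eta^{\bar p})\,g^p\,d\mu
 \lesssim\delta+t^{\bar p}.
\]

For the fourth term, note that $|rh'|\lesssim h$. This gives
$|h(\rho)-h(r)|\lesssim\ell(\rho/r)\bigl(h(\rho)+h(r)\bigr)$, and also
\begin{equation}\label{eq:layer}
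 \ell(\rho/r)^{\bar p}\bigl(h(\rho)+h(r)\bigr)^p
 \lesssim\left|\int_r^\rho h(s)^p\,\ell(r/s)^{\bar p-1}\,\frac{ds}s\right|.
\end{equation}
Indeed, if $|\log(\rho/r)|\le1$, all values of $h$ between $r$ and $\rho$ are
comparable. Otherwise, restrict the integral to an interval of logarithmic
length one at each finite endpoint.

Up to null sets, $s$ lies between $r=|z|$ and $\rho(z)$ exactly when
$z\in E_s\triangle B_s$. By \eqref{eq:holder}, \eqref{eq:layer}, and Tonelli's
theorem,
\[
 \|h(\rho)-h(r)\|_p^{\bar p}\lesssim\int_0^\infty
 \left[s^{-n}\int_{E_s\triangle B_s}\ell(r/s)^{\bar p-1}\,d\mu\right]
 h(s)^ps^{n-1}\,ds.
\]
The bracket is at most $2/n$ for every $s$. Together with
\eqref{eq:set-tilt}, this shows that it is
$O(\hat\vartheta+\eta^{\bar p})$. By \eqref{eq:level-deficit} and
Lemma~\ref{lem:centers}, the integral is $O(\delta+t^{\bar p})$. Inserting the
four bounds in \eqref{eq:four-terms} proves the proposition.
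\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:isop}}

\begin{proof}
By scaling, take $R=1$. The bound on the normal follows from
\eqref{eq:set-tilt} with $m=2$ and $m=4$, together with
\eqref{eq:set-moment}. For small $c$, the annulus $\{\ell(r)<c\mathfrak a\}$
has measure at most $\mu(E\triangle B_1)/2$. Hence
$\mathfrak a^2\lesssim\int_{E\triangle B_1}\ell\,d\mu$. Since
$\mathfrak a\le2$, estimate \eqref{eq:set-tilt} gives
$\mathfrak a^2\lesssim\min\{1,\iota\}+\eta^2$. By \eqref{eq:set-moment},
$\eps\mathfrak a^2+\mathfrak a^4\lesssim\iota$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:exponents}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The lower bound.}
Both $\delta$ and $D$ are continuous away from $0$, and $D\le1$. So it
suffices to treat $w\in\mathcal C$ with $\|w\|_q=\|U\|_q$ and
$\delta=\delta(w)\le1$. Replacing $w$ by $-w$ if needed, assume that
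$\gamma:=\|w_-\|_q^q/\|U\|_q^q\le1/2$.

By Proposition~\ref{prop:functions}, each of $w_\pm$ is zero or has
nonnegative deficit. Thus
\[
 \|\nabla_\alpha w_+\|_p^p\ge(1-\gamma)\|h\|_p^p,\qquad
 \|\nabla_\alpha w_-\|_p^p\ge\gamma^{p/q}\|h\|_p^p.
\]
The left sides add up to $(1+\delta)\|h\|_p^p$. Hence
$\delta\ge\gamma^{p/q}-\gamma\ge(2^{1-p/q}-1)\gamma$, and
\[
 \|\nabla_\alpha w_-\|_p^p\le(\delta+\gamma)\|h\|_p^p\lesssim\delta.
\]
Apply Proposition~\ref{prop:functions} to $|w|=w+2w_-$, which has the same
deficit as $w$. We obtain $t\ge0$ with
\[
 D:=D(w)\lesssim\delta^{1/\bar p}+t,\qquad \eps t^2+t^4\lesssim\delta.
\]
If $t\le\delta^{1/\bar p}$, then $D^{\bar p}\lesssim\delta$. Otherwise
$D\lesssim t$, and $\eps D^2+D^4\lesssim\delta$. This is \eqref{eq:main} for
$p\ge2$. For $p<2$, the first alternative implies the second, because
$\eps D^2+D^4\le2D^2$.

\emph{Sharpness.}
After rescaling $t$, it is enough to find, for every small $t$, two functions
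with $D\ge ct$: one with $\delta\lesssim t^p$, and one with
$\delta\lesssim\eps t^2+t^4$.

Fix $\phi=\phi_0(r)\,\theta\cdot\ee$ with $0\ne\phi_0\in C_c^\infty((1,2))$.
The field $\nabla_\alpha(\alpha\phi)$ is bounded uniformly in
$\alpha\le\aFS$, and its tangential part is nonzero and independent of
$\alpha$. Consider
\[
 w_{t,\lambda}:=U+t\alpha\lambda^{n/q}\phi(\lambda\,\cdot).
\]
By \eqref{eq:D-angular}, $D(w_{t,\lambda})\ge ct$ for $0<t\le1$ and all
$\lambda>0$. Since $\phi$ has mean zero on spheres, Jensen's inequality gives
$\|w_{t,\lambda}\|_q\ge\|U\|_q$. As $\lambda\to\infty$, the energy of $U$ on
the support of $\phi(\lambda\,\cdot)$ tends to zero, so
\[
 \|\nabla_\alpha w_{t,\lambda}\|_p^p\to
 \|h\|_p^p+t^p\|\nabla_\alpha(\alpha\phi)\|_p^p.
\]
Thus $\delta(w_{t,\lambda})\lesssim t^p$ for large $\lambda$.

If $\alpha\ge\aFS/2$, the second function is $w_t$ from
Lemma~\ref{lem:translate}. If $\alpha<\aFS/2$, then $\eps>3/4$, and we use
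$w_{t,1}$. Since $h\ge c$ and $U\ge c$ on $[1,2]$, the function
$t\mapsto\delta(w_{t,1})$ is smooth near $0$, with bounds uniform in $\alpha$.
It is even and vanishes at $0$. Hence
$\delta(w_{t,1})\lesssim t^2\lesssim\eps t^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponents}]
Let $s\ge\bar p$. Then $D^p\ge D^s$, and
$\eps D^2+D^4\ge\eps^{(4-s)_+/2}D^s$. For $s\le4$ the latter is the weighted
arithmetic--geometric mean inequality, and for $s\ge4$ it follows from
$D\le1$. This proves the lower bound.

By Theorem~\ref{thm:main}(ii),
$\kappa_s\le Ct^{-s}\min\{t^p,\eps t^2+t^4\}$ for all $s>0$ and $t\le t_0$.
Let $t\to0$ if $s<\bar p$, or if $s<4$ and $\eps=0$. In the remaining cases,
take $t=t_0\sqrt\eps$ when $s<4$ and $t=t_0$ when $s\ge4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:breaking}}

\begin{proof}
By definition, $(C_{a,b}^\star/C_{a,b})^p=1+\inf\delta$. Assume first that
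$\aFS<\alpha\le2\aFS$, so that $-3\le\eps<0$.

\emph{The lower bound.}
In Lemma~\ref{lem:translate}, take $t^2=c_2|\eps|$ with $c_2$ small. Then
$\inf\delta\le-c\eps^2$, which gives $C_{a,b}/C^\star_{a,b}-1\ge c\eps^2$. For
fixed $w$, $\delta(w)$ is nonincreasing in $\alpha$. So
$C_{a,b}>C_{a,b}^\star$ also for $\alpha>2\aFS$.

\emph{The upper bound.}
Let $E$ have finite perimeter and $\mu(E)=\mu(B_1)$, and let $P^*$, $\nu^*$,
and $\iota^*$ refer to $\aFS$. By \eqref{eq:set-moment} and
\eqref{eq:set-tilt}, $\int|\nu_T^*|^2dP^*\lesssim\iota^*+\sqrt{\iota^*}$.
Since $0<1-\aFS^2/\alpha^2\le|\eps|$,
\[
 P_\alpha(E)=\int\sqrt{1-(1-\aFS^2/\alpha^2)|\nu_T^*|^2}\,dP^*
 \ge1+\iota^*-C|\eps|\bigl(\iota^*+\sqrt{\iota^*}\bigr).
\]
If $C|\eps|\le1/2$, the right side is at least $1-C^2\eps^2/2$. In all cases,
$P_\alpha(E)\ge P_{\aFS}(E)/2\ge1/2$. Thus, with a new constant,
$P_\alpha(E)\ge(1+C\eps^2)^{-1}$.

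Now let $0\le u\in\mathcal C$ with $\|u\|_q=\|U\|_q$, and apply this bound to
the rescaled level sets of $u$. By \eqref{eq:pairing} and H\"older's
inequality,
\[
 (1+C\eps^2)^{-1}\|g\|_p^p\le\int G^{p-1}|\nabla_\alpha u|\,d\mu
 \le\|g\|_p^{p-1}\|\nabla_\alpha u\|_p.
\]
Lemma~\ref{lem:radial} gives $\|h\|_p\le\|g\|_p$, so
$\|h\|_p\le(1+C\eps^2)\|\nabla_\alpha u\|_p$. Taking $u=|w|$ and using the
density of $\mathcal C$, we conclude that
$C_{a,b}\le(1+C\eps^2)C_{a,b}^\star$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCMP17} A.~Alvino, F.~Brock, F.~Chiacchio, A.~Mercaldo, and
M.~R.~Posteraro, Some isoperimetric inequalities on $\R^N$ with respect to
weights $|x|^\alpha$, \emph{J. Math. Anal. Appl.} \textbf{451} (2017), 280--318.

\bibitem{AFP00} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of
Bounded Variation and Free Discontinuity Problems}, Oxford University Press,
2000.

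\bibitem{BE91} G.~Bianchi and H.~Egnell, A note on the Sobolev inequality,
\emph{J. Funct. Anal.} \textbf{100} (1991), 18--24.

\bibitem{Bli30} G.~A.~Bliss, An integral inequality, \emph{J. London Math.
Soc.} \textbf{5} (1930), 40--46.

\bibitem{CKN84} L.~Caffarelli, R.~Kohn, and L.~Nirenberg, First order
interpolation inequalities with weights, \emph{Compositio Math.} \textbf{53}
(1984), 259--275.

\bibitem{CM13} P.~Caldiroli and R.~Musina, Symmetry breaking of extremals for
the Caffarelli--Kohn--Nirenberg inequalities in a non-Hilbertian setting,
\emph{Milan J. Math.} \textbf{81} (2013), 421--430.

\bibitem{CFMP09} A.~Cianchi, N.~Fusco, F.~Maggi, and A.~Pratelli, The sharp
Sobolev inequality in quantitative form, \emph{J. Eur. Math. Soc.} \textbf{11}
(2009), 1105--1139.

\bibitem{CGPRS20} E.~Cinti, F.~Glaudo, A.~Pratelli, X.~Ros-Oton, and J.~Serra,
Sharp quantitative stability for isoperimetric inequalities with homogeneous
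weights, arXiv:2006.13867.

\bibitem{CC22} G.~Ciraolo and R.~Corso, Symmetry for positive critical points
of Caffarelli--Kohn--Nirenberg inequalities, arXiv:2105.13691.

\bibitem{CNV04} D.~Cordero-Erausquin, B.~Nazaret, and C.~Villani, A
mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg
inequalities, \emph{Adv. Math.} \textbf{182} (2004), 307--332.

\bibitem{DT22} S.~Deng and X.~Tian, Caffarelli--Kohn--Nirenberg-type
inequalities related to weighted $p$-Laplace equations, arXiv:2212.05459.

\bibitem{DT23} S.~Deng and X.~Tian, Stability of Hardy--Sobolev inequality
involving $p$-Laplace, arXiv:2301.07442.

\bibitem{DT24} S.~Deng and X.~Tian, Gradient stability of
Caffarelli--Kohn--Nirenberg inequality involving weighted $p$-Laplace,
arXiv:2401.04129.

\bibitem{DE14} J.~Dolbeault and M.~J.~Esteban, Branches of non-symmetric
critical points and symmetry breaking in nonlinear elliptic partial
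differential equations, arXiv:1304.4000.

\bibitem{DEL16} J.~Dolbeault, M.~J.~Esteban, and M.~Loss, Rigidity versus
symmetry breaking via nonlinear flows on cylinders and Euclidean spaces,
\emph{Invent. Math.} \textbf{206} (2016), 397--440.

\bibitem{FLZ26} S.~Fan, G.-D.~Li, and J.~Zhang, Symmetry and symmetry breaking
for the general-$p$ Caffarelli--Kohn--Nirenberg inequality, arXiv:2611.38792.

\bibitem{FS03} V.~Felli and M.~Schneider, Perturbation results of critical
elliptic equations of Caffarelli--Kohn--Nirenberg type, \emph{J. Differential
Equations} \textbf{191} (2003), 121--142.

\bibitem{FZ22} A.~Figalli and Y.~R.-Y.~Zhang, Sharp gradient stability for the
Sobolev inequality, \emph{Duke Math. J.} \textbf{171} (2022), 2407--2459.

\bibitem{FP24} R.~L.~Frank and J.~W.~Peteranderl, Degenerate stability of the
Caffarelli--Kohn--Nirenberg inequality along the Felli--Schneider curve,
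\emph{Calc. Var. Partial Differential Equations} \textbf{63} (2024).

\bibitem{Fug89} B.~Fuglede, Stability in the isoperimetric problem for convex
or nearly spherical domains in $\R^n$, \emph{Trans. Amer. Math. Soc.}
\textbf{314} (1989), 619--638.

\bibitem{FJ14} N.~Fusco and V.~Julin, A strong form of the quantitative
isoperimetric inequality, \emph{Calc. Var. Partial Differential Equations}
\textbf{50} (2014), 925--937.

\bibitem{FL22} N.~Fusco and D.~A.~La~Manna, Some weighted isoperimetric
inequalities in quantitative form, arXiv:2207.06250.

\bibitem{FMP08} N.~Fusco, F.~Maggi, and A.~Pratelli, The sharp quantitative
isoperimetric inequality, \emph{Ann. of Math.} \textbf{168} (2008), 941--980.

\bibitem{HL26} S.~Hensel and T.~Laux, The quantitative isoperimetric
inequality: A calibration argument, arXiv:2606.17172.

\bibitem{LW26} H.~Li and J.~Wei, Sharp dimensional dependence of the stability
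constants in the Caffarelli--Kohn--Nirenberg inequality, arXiv:2610.41474.

\bibitem{M23} I.~McGillivray, Some isoperimetric inequalities in the plane
with radial power weights, arXiv:2104.01961.

\bibitem{WW22} J.~Wei and Y.~Wu, On the stability of the
Caffarelli--Kohn--Nirenberg inequality, \emph{Math. Ann.} \textbf{384} (2022),
1509--1546.

\bibitem{WW24} J.~Wei and Y.~Wu, Stability of the Caffarelli--Kohn--Nirenberg
inequality: the existence of minimizers, \emph{Math. Z.} \textbf{308} (2024).

\bibitem{ZZ24} Y.~Zhou and W.~Zou, The stability on the
Caffarelli--Kohn--Nirenberg and Hardy-type inequalities and beyond,
arXiv:2312.15735.

\end{thebibliography}

\end{document}
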